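# Stable Modulated Amplitude Waves beyond the Benjamin–Feir–Newell Line, with Zero and Non-zero Average Phase Gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the Benjamin–Feir–Newell line, every plane wave of the one-dimensional complex Ginzburg–Landau equation is unstable. This paper proves that a strip on that side of the line carries modulated amplitude waves (MAWs) that are spectrally stable in the infinite system. The strip has uniform width as the linear dispersion tends to infinity. The stable family fills an open set of periods $P$ and average phase gradients $\nu$. It includes $\nu=0$, where MAWs had been reported to be always unstable in large systems. Every sufficiently long ring, of length $L$, supports at least a constant times $L^2$ such waves, and each is nonlinearly stable and free of defects. The proof uses no computer.

## 1 Introduction

Close to the onset of oscillations, an extended medium obeys the complex Ginzburg–Landau equation (CGLE)

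$$A_t=A+(1+ic_1)A_{xx}-(1-ic_3)|A|^2A. \tag{1}$$

Its plane waves are $\sqrt{1-\nu^2}\,e^{i(\nu x-\omega_\nu t)}$, with $\omega_\nu=-c_3+\nu^2(c_1+c_3)$. All of them are unstable beyond the Benjamin–Feir–Newell (BFN) line, that is, for

$$\chi:=c_1c_3-1>0 .$$

Simulations then typically show phase chaos or defect chaos. A defect is a zero of $A$.

MAWs are the solutions $a(x-vt)e^{i\phi(x-vt)}e^{i\omega t}$ with $a>0$ and $\phi'$ of period $P$. The mean of $\phi'$ is denoted by $\nu$. Brusch, Torcini and Bär [1] computed these waves, mainly at $c_1=3.5$. They found numerically that MAWs with sufficiently large $\nu$ and intermediate $P$ can be stable in the infinite system. For $\nu=0$ they stated that MAWs are always unstable when $L\gg P$; see also [2].

Earlier analysis of MAWs includes a weakly nonlinear theory [3] and proofs of existence and of stability in small boxes [4,5]. Near the BFN line the phase formally obeys the Kuramoto–Sivashinsky (KS) equation. This reduction was justified on finite rings for $c_1^2<1/2$ in [6]. Numerically, KS cells are stable for wavenumbers between about $0.77$ and $0.84$ [7,8,9]. Stable modulations near the line are therefore formally expected [10], but I know of no proof for (1).

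For the KS equation with strong dispersion, stability was established with computer assistance [11]. The recent preprint [12] treats diffusive stability for the generalized KS equation. I have seen only its title and bibliography, which suggest a computer-assisted proof. It may contain the KS statement of Section 2, and I claim no priority for that statement. The contributions here are a proof of it by hand and the theorem below for the CGLE.

In the frame that moves and rotates with a MAW, perturbations of $\ln a$ and $\phi$ split into Bloch modes. These have multiplier $e^{2\pi i\xi}$, $|\xi|\le\frac12$, and growth rate $\lambda$. The MAW is *diffusively stable* if two conditions hold:

- All modes satisfy $\operatorname{Re}\lambda\le-\theta\xi^2$ for some $\theta>0$.
- At $\xi=0$, the eigenvalue $0$ has algebraic multiplicity two (translation and phase), and all other eigenvalues have negative real part.

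This excludes both the splitting and the interaction instability of [1].

**Theorem.** *For every $c_*>0$ there is $\delta>0$ with the following property. Let*

$$c_1\ge c_*,\qquad 0<c_3-\frac1{c_1}<\delta,\qquad \Big|\frac P{P_0}-1\Big|<\delta,\qquad |\nu|<\delta\min(1,\sqrt\chi), \tag{2}$$

*where $P_0=\pi\sqrt{3c_1(c_1+c_3)/\chi}$. Then (1) has a diffusively stable MAW with minimal period $P$ and average phase gradient $\nu$. For $\nu=0$ it is a standing wave. On every ring of length $L\in P\mathbb N$ with $\nu L\in2\pi\mathbb Z$, it is orbitally asymptotically stable in $H^1$.*

Since $\delta$ does not depend on $c_1$, the product $c_1c_3$ may be arbitrarily large. Complex conjugation covers negative $c_1$.

Section 2 constructs a stable KS cell. Section 3 passes to the CGLE, and Section 4 treats rings. Section 5 discusses the scope of the result.

## 2 Existence and stability of a cell of the phase equation

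Throughout this section $\mu=3/2$ in

$$\Phi_T=-\Phi_{yyyy}-\mu\Phi_{yy}-\tfrac12\Phi_y^2 . \tag{3}$$

Period $2\pi$ then corresponds to the usual wavenumber $\sqrt{2/3}\approx0.816$.

### 2.1 Existence

Look for a solution $\Phi_*(y)+\Omega_*T$ with

$$U:=\Phi_*'=\sum_{n\in\mathbb Z}ib_ne^{iny},\qquad b_{-n}=-b_n\in\mathbb R .$$

With $d_\kappa=\kappa^3-\frac32\kappa$, Eq. (3) becomes

$$d_nb_n=\tfrac12\sum_{j=1}^{n-1}b_jb_{n-j}-\sum_{j\ge1}b_jb_{j+n},\qquad n\ge1. \tag{4}$$

In the spirit of the self-consistent bounds of [13], consider the box

$$2.25\le b_1\le2.27,\quad .488\le b_2\le.490,\quad .048\le b_3\le.050,\quad |b_n|\le50\cdot10^{-n}\ \ (n\ge4).$$

It is convex and compact in $\ell^1$. Solving (4) at $n=2$ for $b_1$ and at $n=1$ for $b_2$ suggests the map

$$\hat b_1=\Big(10b_2+2b_1b_3+2\sum_{j\ge2}b_jb_{j+2}\Big)^{1/2},\qquad \hat b_2=\frac12-\frac1{b_1}\sum_{j\ge2}b_jb_{j+1}.$$

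For $n\ge3$, let $\hat b_n$ be the right side of (4) divided by $d_n$. On the box,

$$\Big|\sum_{j\ge1}b_jb_{j+n}\Big|\le12\cdot10^{-n},\qquad \Big|\sum_{j\ge2}b_jb_{j+2}\Big|\le.0026,\qquad \Big|\sum_{j\ge3}b_jb_{j+1}\Big|\le.0003 .$$

It follows that

$$5.09\le\hat b_1^2\le5.133,\qquad .4889\le\hat b_2\le.4899,\qquad 1.086\le22.5\,\hat b_3\le1.125,$$

$$|\hat b_n|\le\frac{1250(n-2)}{d_n}10^{-n}\le50\cdot10^{-n}\qquad(n\ge4).$$

The map is continuous and sends the box into itself. Schauder's theorem gives a solution of (4) with

$$b_1=2.261\pm.005,\quad b_2=.489\pm.001,\quad b_3=.049\pm.001,\quad |b_n|\le50\cdot10^{-n}. \tag{5}$$

### 2.2 Reduction to periodic and antiperiodic perturbations

The linearization of (3) is $\mathcal L\Phi=-\Phi''''-\frac32\Phi''-U\Phi'$. For $\xi\notin\mathbb Z$, substitute $\Phi=\sum\kappa^{-1}w_\kappa e^{i\kappa y}$ with $\kappa\in\xi+\mathbb Z$. Then $\mathcal L\Phi=\lambda\Phi$ becomes $Mw=0$, where

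$$M_{\kappa\kappa'}=(\lambda/\kappa+d_\kappa)\delta_{\kappa\kappa'}-b_{\kappa-\kappa'} .$$

The entries of $\kappa^{-3}M-I$ are absolutely summable, so one may define

$$E(\lambda,\xi)=\sin^4(\pi\xi)\,\det(\kappa^{-3}M).$$

Hill's argument [14] now applies. The determinant is even and $1$-periodic in $\xi$. Its poles lie at the integers and have order at most four, and it tends to $1$ as $|\operatorname{Im}\xi|\to\infty$. Hence $E$ is a monic quadratic in $s=\sin^2\pi\xi$:

$$E=(1-s)E_0(\lambda)+sE_1(\lambda)-s(1-s), \tag{6}$$

with $E_0=E(\cdot,0)$ and $E_1=E(\cdot,\frac12)$. A quadratic structure of this kind is familiar for self-adjoint fourth-order operators [15].

If $\mathbb M(\lambda)$ is the monodromy matrix of $\mathcal L\Phi=\lambda\Phi$, then

$$\det(\mathbb M-z)=16z^2E,\qquad z=e^{2\pi i\xi}. \tag{7}$$

Indeed, $\det\mathbb M=1$, and reflection makes $\mathbb M$ similar to its inverse. So $\det(\mathbb M-z)/(16z^2)$ is also a monic quadratic in $s$. For $\lambda$ outside a discrete set, neither quadratic vanishes at $s=0$. They then have the same roots and must coincide.

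### 2.3 Four small determinants

At $\xi=\frac12$, reflection splits $M$ into two blocks with indices $\kappa_j=j-\frac12$, $j\ge1$. As $\xi\to0$, the row $\kappa=0$ contributes the factor $\pi^4\lambda$ to $E$. What remains splits into two blocks with $\kappa_j=j$. All four blocks have the entries

$$(\lambda/\kappa+d_\kappa)\delta_{\kappa\kappa'}-b_{\kappa-\kappa'}\mp b_{\kappa+\kappa'} .$$

Blocks 1 and 2 are the half-integer ones, with upper and lower sign respectively. Blocks 3 and 4 are the integer ones, with lower and upper sign respectively.

By (4), block 4 maps the translation mode $(nb_n)$ to $\lambda(b_n)$. Replace its first column by $(b_n)$; this removes a factor $\lambda/b_1$ from its determinant. From now on, $M$ denotes one of the four resulting blocks, and $\operatorname{Re}\lambda\ge0$.

**The tails.** Let $Q(\lambda)$ be the part of $M$ with both indices $j,k\ge3$, and put $\mathcal T=\det(\kappa^{-3}Q)$. The Toeplitz part of $Q$ is skew, and its Hankel part has norm below $.001$. The Hermitian part of $Q$ is therefore at least $\operatorname{diag}(d_\kappa-.001)\ge11.87$. In particular $\mathcal T\ne0$ and $\mathcal T(0)>0$.

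A matrix with Hermitian part $H>0$ has $|\det|\ge\det H$, and the Hermitian part of its inverse lies between $0$ and $H^{-1}$ [16]. Apply this to finite sections. For $\tau(\omega)=\arg\mathcal T(i\omega)$ it gives

$$|\mathcal T|\ge\prod_{j\ge3}\frac{d_{\kappa_j}-.001}{\kappa_j^3},\qquad 0\le\tau'=\operatorname{Re}\operatorname{tr}(\kappa^{-1}Q^{-1})\le\sum_{j\ge3}\frac1{\kappa_j(d_{\kappa_j}-.001)} .$$

For half-integers, the product exceeds $.759\cdot.499$, and the sum is below $.0337+.0076+.0057$. For integers, the sum is below $.0149+.0086$. Thus, for $\omega\ge0$,

$$|\mathcal T_1|,|\mathcal T_2|\ge.378,\qquad 0\le\tau_1+\tau_2\le.1\,\omega,\qquad 0\le\tau_3+\tau_4\le.05\,\omega. \tag{8}$$

**The leading corners.** Let $S(\lambda)$ be the $2\times2$ Schur complement of $Q$ in $M$, and let $f=\det S$. Then

$$E_1=\Big(\frac{64}{27}\Big)^2\mathcal T_1\mathcal T_2f_1f_2,\qquad E_0=\frac{\pi^4\lambda^2}{64\,b_1}\mathcal T_3\mathcal T_4f_3f_4 . \tag{9}$$

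To evaluate $S(0)$, eliminate the index 3 first:

$$S_{jk}(0)=M_{jk}-M_{j3}M_{3k}/M_{33}+\mathcal R_{jk}.$$

On the indices $\ge4$, rows and columns 1, 2, 3 have $\ell^2$ norms at most $.056$, $.494$, $2.32$. Also $|M_{13}|,|M_{31}|\le.54$ and $|M_{23}|,|M_{32}|\le2.271$. After the elimination, rows and columns 1 and 2 therefore have norms at most

$$.056+\frac{.54\cdot2.32}{11.87}<.162,\qquad .494+\frac{2.271\cdot2.32}{11.87}<.938 .$$

The remaining tail has Hermitian part at least $37.6$, since Schur complementation preserves this lower bound. Hence

$$|\mathcal R_{11}|\le.001,\qquad |\mathcal R_{12}|,|\mathcal R_{21}|\le.0041,\qquad |\mathcal R_{22}|\le.0235 .$$

Inserting (5) gives the following values.

| block | $S_{11}(0)\pm.007$ | $S_{12}(0)\pm.012$ | $S_{21}(0)\pm.012$ | $S_{22}(0)\pm.03$ |
|---|---|---|---|---|
| 1 | −2.866 | 1.856 | −2.648 | 1.506 |
| 2 | 1.656 | 2.852 | −1.688 | 1.604 |
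| 3 | 0.000 | 2.359 | −2.163 | 5.227 |
| 4 | 2.260 | 2.261 | 0.484 | 5.227 |

For example, the central value of $S_{22}(0)$ in block 1 is $1.125-.049+2.261^2/11.875$.

The resolvent identity gives $S(\lambda)=S(0)+\lambda(K+Z(\lambda))$. Here $K=\operatorname{diag}(2,\frac23)$ for blocks 1 and 2, $K=\operatorname{diag}(1,\frac12)$ for block 3, and $K=\operatorname{diag}(0,\frac12)$ for block 4.

The entry $Z_{jk}$ is obtained by placing $Q(\lambda)^{-1}\kappa^{-1}Q(0)^{-1}$ between row $j$ and column $k$, both restricted to the indices $\ge3$. This operator has norm at most $1/(2.5\cdot11.87^2)$. The restricted rows and columns 1 and 2 have norms at most $.55$ and $2.33$. Therefore

$$|Z_{11}|\le.0009,\qquad |Z_{12}|,|Z_{21}|\le.0037,\qquad |Z_{22}|\le.0155 .$$

Expand $f=\alpha+\beta\lambda+\gamma\lambda^2$, where $\alpha=\det S(0)$, $\gamma=\det(K+Z)$ and

$$\beta=S_{11}(0)(K_{22}+Z_{22})+S_{22}(0)(K_{11}+Z_{11})-S_{12}(0)Z_{21}-S_{21}(0)Z_{12}.$$

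The number $\alpha$ is real. The functions $\beta,\gamma$ take values in the complex discs listed below.

| block | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| 1 | $0.60\pm.16$ | $1.10\pm.13$ | $4/3\pm.032$ |
| 2 | $7.47\pm.12$ | $4.31\pm.12$ | $4/3\pm.032$ |
| 3 | $5.10\pm.10$ | $5.23\pm.06$ | $1/2\pm.016$ |
| 4 | $10.72\pm.14$ | $1.13\pm.06$ | $0\pm.001$ |

In particular, $E_0$ has a zero of order exactly two at the origin. By (8) and (9),

$$|E_1|\ge.8\,|f_1f_2|,\qquad E_1(0)\ge.8\cdot.44\cdot7.35>1 . \tag{10}$$

### 2.4 Absence of instabilities

**A bound on unstable eigenvalues.** Let $\lambda\ne0$ be a Bloch eigenvalue with $\operatorname{Re}\lambda\ge0$. Put $w=\Phi'$, normalized by $\|w\|=1$, and $p=\|w'\|^2$. Test the differentiated eigenvalue equation with $w$. By (5), $|U|\le5.63$ and $|U'|/2\le3.43$, so

$$0\le\operatorname{Re}\lambda\le-p^2+\tfrac32p+3.43,\qquad |\operatorname{Im}\lambda|\le5.63\sqrt p .$$

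Hence $p\le2.75$, $\operatorname{Re}\lambda<4$ and $|\operatorname{Im}\lambda|<10$.

**Phases on the imaginary axis.** For $\lambda=i\omega$ with $0<\omega\le10$, the second table gives:

| | $\operatorname{Re}f$ | $\operatorname{Im}f/\omega$ |
|---|---|---|
| $f_1$ | $\le.76+.13\omega-1.3\omega^2$ | $[.97-.032\omega,\ 1.55]$ |
| $f_2$ | $[7.35-.12\omega-1.37\omega^2,\ 7.59+.12\omega-1.3\omega^2]$ | $[3.87,\ 4.75]$ |
| $f_3$ | $[5-.06\omega-.516\omega^2,\ 5.2+.06\omega-.484\omega^2]$ | $[5.01,\ 5.45]$ |
| $f_4$ | $\ge9.88$ | $[1.06,\ 1.2]$ |

Each $\psi_\ell=\arg f_\ell(i\omega)$ thus lies in $(0,\pi)$. By (9), $E_1=|E_1|e^{i\Theta_1}$ and $E_0=-|E_0|e^{i\Theta_0}$, with

$$\Theta_1=\psi_1+\psi_2+\tau_1+\tau_2,\qquad \Theta_0=\psi_3+\psi_4+\tau_3+\tau_4 .$$

First, $\psi_1>\psi_3$. To see this, note that

$$\omega\cot\psi_3\ge.91-.012\omega-.103\omega^2 .$$

For $\omega\le1$ one has $\omega\cot\psi_1\le.82+.14\omega-.83\omega^2$. For $\omega\ge1$ one has $\omega\cot\psi_1\le-.26\omega^2$. Each of these is strictly below the preceding lower bound.

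Second, $\psi_2\ge.23\,\omega$. For $\omega\le5$ this follows from $\psi_2\ge\arctan(\omega/2)$. For $\omega\ge5$ it follows from $\operatorname{Re}f_2\le-4.75\omega$, which gives $\psi_2\ge3\pi/4$.

Third, $\psi_4\le1.2\omega/9.88\le.122\,\omega$. Together with (8), these three facts give

$$\Theta_1-\Theta_0\ge.05\,\omega,\qquad 0<\omega\le10. \tag{11}$$

**No crossing.** The tables exclude imaginary zeros of $E_1$, and imaginary zeros of $E_0$ other than the origin. For $0<s\le1$, Eq. (10) gives $E(0,\xi)=s(E_1(0)-1+s)>0$. By conjugation it remains to consider $0<s<1$ and $0<\omega\le10$. By (6), a zero there would require

$$E_1=(1-s)+\frac{1-s}{s}|E_0|e^{i\Theta_0}. \tag{12}$$

- Let $\omega\le2$. Then $\psi_2,\psi_3<\pi/2$, so $0<\Theta_0<\pi$ and $\Theta_0<\Theta_1<2\pi$. The right side of (12) has its argument in $(0,\Theta_0)$, a contradiction.
- Let $2\le\omega\le10$. Then $|E_1|\ge.8\cdot4.18\cdot7.74>25$, so (12) forces $\Theta_1-\Theta_0$ to lie within $.05$ of $2\pi\mathbb Z$. But $\Theta_1<2\pi+1$ and $\Theta_0>\psi_3>1.2$. With (11) this gives $.1\le\Theta_1-\Theta_0<2\pi-.2$, again a contradiction.

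**Counting zeros.** In $f_1$ and $f_2$, replace $Z$ by $\vartheta Z$ with $0\le\vartheta\le1$. All the enclosures remain valid. They exclude zeros on the imaginary axis and zeros with $|\lambda|\ge10$. At $\vartheta=0$ both functions are quadratics with positive coefficients. Hence $E_1$ has no zero with $\operatorname{Re}\lambda\ge0$.

Zeros in the right half-plane stay bounded and cannot cross the imaginary axis. There are therefore none for $0<s\le1$, and by Hurwitz's theorem none with $\operatorname{Re}\lambda>0$ at $s=0$. Thus

$$E(\lambda,\xi)\ne0\quad\text{for }\operatorname{Re}\lambda\ge0,\ |\xi|\le\tfrac12,\ (\lambda,\xi)\ne(0,0). \tag{13}$$

**Long waves.** Write

$$E_0=e_0\lambda^2(1+t_0\lambda+\dots),\qquad E_1=e_1(1+t_1\lambda+\dots).$$

Here $e_0>0$ and $e_1>1$. Since $t_j=\Theta_j'(0)$, Eq. (11) gives $t_1>t_0\ge0$. By (6), the two zeros near the origin are

$$\lambda_\pm=\pm ic\,\xi-D\xi^2+O(\xi^3), \tag{14}$$

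$$c^2=\frac{\pi^2(e_1-1)}{e_0}>0,\qquad D=\frac{c^2}2\Big(\frac{e_1t_1}{e_1-1}-t_0\Big)>0 .$$

The order of a zero of (7) is the algebraic multiplicity of the eigenvalue [17]. The generalized kernel of $\mathcal L$ on periodic functions is therefore spanned by $1$ and $U$.

## 3 Existence and stability of modulated amplitude waves

In this section, constants depend only on $c_*$.

### 3.1 Scaled amplitude and phase equations

Put $A=\sqrt{1-\nu^2}\,e^{r+i\varphi}e^{i(\nu x-\omega_\nu t)}$, and pass to the frame of velocity $2\nu(c_1+c_3)$. Equation (1) becomes

$$(\varphi+c_3r)_t=-\chi\varphi_{xx}+(c_1+c_3)(r_{xx}+r_x^2-\varphi_x^2)-2\chi r_x\varphi_x+2\nu(1+c_3^2)r_x,$$

$$r_t=r_{xx}-c_1\varphi_{xx}+r_x^2-\varphi_x^2-2c_1r_x\varphi_x-2\nu\varphi_x+2\nu c_3r_x-(1-\nu^2)(e^{2r}-1).$$

Introduce the parameters

$$\varepsilon=\frac{2\pi}P,\quad \varrho=\frac1{c_1},\quad \sigma=c_1\varepsilon^2,\quad \eta=\frac{\nu}{c_1\varepsilon},\quad \mu=\frac32\frac{P^2}{P_0^2},\quad h=\frac{\sigma^2}2(1+\varrho c_3).$$

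They satisfy

$$c_3-\varrho=\tfrac12\mu\sigma(1+\varrho c_3). \tag{15}$$

Under (2), the quantities $\sigma,\eta,\nu,\mu-\frac32$ are $O(\delta)$, and $\varrho$ lies in the compact interval $[0,1/c_*]$.

With $y=\varepsilon x$, $T=ht$, $\varphi=\sigma\Phi/4$ and $r=-\sigma^2R/8$, one obtains exactly

$$\begin{aligned}
\Phi_T-\tfrac12c_3\sigma R_T&=-\mu\Phi_{yy}-R_{yy}-\tfrac12\Phi_y^2+F,\\
hR_T&=\varrho\sigma R_{yy}+2\Phi_{yy}-2R+4\eta\Phi_y+2\nu^2R+\sigma G,
\end{aligned}\tag{16}$$

where

$$F=\frac{\sigma^2}8R_y^2+\frac{\mu\sigma^2}4R_y\Phi_y-\frac{2\eta(1+c_3^2)}{1+\varrho c_3}R_y,$$

$$G=\frac\varrho2\Phi_y^2+2\eta c_3R_y-\frac\sigma2R_y\Phi_y-\frac{\varrho\sigma^2}8R_y^2+\frac{8(1-\nu^2)}{\sigma^3}\Big(e^{-\sigma^2R/4}-1+\frac{\sigma^2R}4\Big).$$

Regard $\varrho,\sigma,\eta,\nu,\mu$ as independent, with $c_3$ given by (15). The system is analytic in them, also at $\sigma=0$. At $\sigma=\eta=\nu=0$ it reduces to $R=\Phi_{yy}$ and (3), for every $\varrho$.

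The coefficient matrix of $(\Phi_{yy},R_{yy})$ in (16) has determinant $2-\mu\varrho\sigma\ne0$. As an equation in $y$, the system is therefore a regular perturbation of (3).

### 3.2 Existence

Seek $\Phi=\Phi_0(y-VT)+\Omega T$ and $R=R_0(y-VT)$, with $2\pi$-periodic $\Phi_0,R_0\in H^2$. Impose $\int\Phi_0=\int U\Phi_0=0$. At the limiting parameter values, the cell $\Phi_*$ with zero mean solves this problem with $V=0$.

The derivative with respect to $(\Phi_0,R_0,V,\Omega)$ is Fredholm of index zero. An element of its kernel satisfies

$$\dot R=\dot\Phi'',\qquad \mathcal L\dot\Phi=\dot\Omega-\dot VU .$$

Since $\mathcal L$ has no Jordan chain at zero, $\dot V=\dot\Omega=0$ and $\dot\Phi\in\operatorname{span}\{1,U\}$. The two constraints then give $\dot\Phi=0$.

The implicit function theorem yields a solution within $O(\delta)$ of the cell, uniformly in $\varrho$. It is a MAW with average phase gradient $\nu$. The first harmonic of $R_0$ does not vanish, so its minimal period is $P$. For $\nu=0$, reflection symmetry and local uniqueness give $V=0$.

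### 3.3 Stability

Let $\lambda$ be a Bloch eigenvalue, measured in the time $T$, with $\operatorname{Re}\lambda\ge0$. Three ranges of $\lambda$ are treated separately.

**(a) $h|\lambda|\ge\frac12$.** In this range use additive perturbations $B$ of $e^{r+i\varphi}$. This avoids derivative terms with variable coefficients, which could not be controlled uniformly in $c_1$. In the co-moving, co-rotating frame the profile is $1+O(\sigma)$. The linearized equation is

$$B_t=(1+ic_1)B_{xx}+uB_x-(1-i\varrho)(B+\bar B)+2i\nu B_x+O(\delta)B+O(\delta)\bar B,$$

with $u=2\nu c_3+hV/\varepsilon$.

Put $X=c_1k^2$ and $z=h\lambda-iuk$. Without the last three terms, the eigenvalue problem for the real and imaginary parts has the symbol

$$\begin{pmatrix}z+k^2+2&-X\\X-2\varrho&z+k^2\end{pmatrix},\qquad \Delta=z^2+2z(1+k^2)+k^4+X^2,$$

where $\Delta$ is its determinant.

With $\kappa=k/\varepsilon$ one has $|uk|\lesssim\delta\sigma|\kappa|\le\delta(\sigma+X)$. Hence $|z|+X\ge\frac14$ for small $\delta$. Taking the real part of $\Delta/z$ gives $|\Delta|\ge2(1+k^2)|z|$. The triangle inequality then gives $2|\Delta|\ge X^2-|z|^2$.

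Use the first bound when $|z|\ge X/2$ and the second otherwise. Since $k^2=\varrho X$, both cases give

$$|\Delta|\gtrsim(1+k^2)(|z|+X).$$

The inverse symbol is thus $O((1+k^2)^{-1})$. Restoring the omitted terms yields $\|B\|_{H^2}\lesssim\delta\|B\|_{H^2}$, so $B=0$.

**(b) $|\lambda|\ge\Lambda$ and $h|\lambda|\le\frac12$, for a large constant $\Lambda$.** Write the linearization of (16), for a perturbation $(\Phi,R)$, as

$$\begin{pmatrix}\lambda-\mu\kappa^2&-\frac12c_3\sigma\lambda-\kappa^2\\2\kappa^2&h\lambda+\varrho\sigma\kappa^2+2\end{pmatrix}\begin{pmatrix}\hat\Phi\\\hat R\end{pmatrix}=\begin{pmatrix}\hat g\\\hat g_0+\hat g_1\end{pmatrix}.$$

Here $g_0=4\eta\Phi'+2\nu^2R$, while $g$ and $g_1$ collect the other lower-order terms. With $N=\|\Phi\|_{H^2}+\|R\|_{H^1}$,

$$\|g\|\lesssim N,\qquad \|g_0\|_{H^1}\lesssim\delta N,\qquad \|g_1\|\lesssim\sigma N .$$

By (15), the determinant of the matrix is

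$$h\lambda^2+2\lambda(1+\varrho\sigma\kappa^2)+(2-\mu\varrho\sigma)\kappa^4-2\mu\kappa^2 .$$

The two middle terms form an angle of at most $\pi/2$. The first term has modulus at most $|\lambda|/2$, and the last is $O(\Lambda^{-1/2})(|\lambda|+\kappa^4)$. The determinant therefore has modulus $\gtrsim|\lambda|+\kappa^4$.

Since $|\lambda|\le\sigma^{-2}$, the entries $m_{jk}$ of the inverse matrix satisfy

$$(1+\kappa^2)|m_{11}|\lesssim\Lambda^{-1/2}+\sigma,\qquad (1+\kappa^2)|m_{12}|\lesssim1,$$

$$(1+|\kappa|)|m_{21}|\lesssim\Lambda^{-1/4},\qquad |m_{22}|\lesssim1,\qquad |\kappa m_{22}|\lesssim\sigma^{-1/2}.$$

Consequently $N\lesssim(\Lambda^{-1/4}+\delta+\sigma^{1/2})N$. Fix $\Lambda$ large and then take $\delta$ small. This gives $N=0$.

**(c) $|\lambda|\le\Lambda$.** Write the eigenvalue problem as a first-order system for $(\Phi,\Phi',R,R')$. Let $\mathbb M$ be its monodromy matrix, and put

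$$\mathcal D(\lambda,\xi)=\det(\mathbb M(\lambda)-e^{2\pi i\xi}).$$

This function is entire. By Section 3.1 and (7), it converges locally uniformly to $16e^{4\pi i\xi}E$ as $\delta\to0$, uniformly in $\varrho$. By (13), only a small neighbourhood of $(0,0)$ needs attention. There, Rouché's theorem gives exactly two zeros $\lambda$ for each $\xi$.

The phase and translation modes are independent periodic solutions at $\lambda=0$. So $\mathbb M(0)-I$ has rank at most two, and $\mathcal D$ vanishes to second order at $(0,0)$. It follows that

$$\mathcal Q(\zeta,\xi)=\xi^{-2}\mathcal D(\xi\zeta,\xi)$$

is analytic. In the limit $\delta\to0$, $\mathcal Q(\zeta,0)=16e_0(\zeta^2+c^2)$.

The two simple roots $\pm ic$ continue to analytic branches $\zeta_\pm(\xi)$, which depend continuously on the parameters. The coefficients of the system are real, so the roots of $\mathcal Q(\cdot,0)$ are invariant under $\zeta\mapsto-\bar\zeta$. By local uniqueness, $\zeta_\pm(0)$ are purely imaginary.

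By (14), $\operatorname{Re}\zeta_\pm'(0)$ is close to $-D$. The two zeros $\lambda=\xi\zeta_\pm(\xi)$ therefore satisfy $\operatorname{Re}\lambda\le-D\xi^2/2$ for small $\xi$, uniformly for small $\delta$. At $\xi=0$ the zero is double, so the eigenvalue has algebraic multiplicity two [17].

For fixed parameters the linearized CGLE is parabolic. The pairs $(\lambda,\xi)$ with $\mathcal D=0$, $\operatorname{Re}\lambda\ge-1$ and $|\xi|\le\frac12$ thus form a compact set. Together with (a)–(c), this proves diffusive stability.

## 4 Defect-free states in finite systems

Let $L=nP$ with $n\in\mathbb N$, and let $\nu L\in2\pi\mathbb Z$. In the co-moving, co-rotating frame, translations and phase rotations of the MAW form a two-dimensional manifold of equilibria on the ring.

The admissible Bloch exponents are the multiples of $1/n$. By Section 3, zero is a semisimple eigenvalue whose eigenspace is the tangent space of this manifold. The rest of the spectrum lies in $\operatorname{Re}\lambda<0$, away from the imaginary axis.

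These are the hypotheses of the generalized principle of linearized stability [18]. It states that solutions starting near such an equilibrium stay near it and converge exponentially to an equilibrium on the manifold. Applied in $H^1$, it completes the proof of the theorem. ∎

These solutions remain bounded away from zero. They never form a defect, and they conserve $\nu$.

Now fix $(c_1,c_3)$ in the strip (2), and let $L$ be any sufficiently large length. The number of integers $n$ with $|L/(nP_0)-1|<\delta$ grows linearly in $L$. So does the number of winding numbers $\nu L/2\pi$ allowed by (2). Different pairs give waves that are not related by translation or phase rotation. The ring therefore has at least $CL^2$ distinct stable MAWs, with $C=C(c_1,c_3)>0$, and at least $C'L$ of them have $\nu=0$.

## 5 Discussion

The stability of MAWs in infinite systems, found numerically in [1], has been proved in a region where every plane wave is unstable. No lower bound on $|\nu|$ is needed there. The statement that MAWs with $\nu=0$ are always unstable in large systems is therefore false in general. Within the strip, chaos cannot attract almost all initial data on any sufficiently long ring.

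The hand proof rests on (6), which reduces all Bloch exponents to rings of one and two periods. That identity uses only reflection symmetry and the order of the eigenvalue problem.

The result has three limits:

- The constant $\delta$ is not explicit. The theorem need not cover the values $c_1=3.5$, $c_3=0.5$ studied in [1], and it does not contradict the computations made there.
- Nonlinear stability is proved on rings, with a neighbourhood that may shrink as $L$ grows. On the infinite line the result is spectral.
- Nothing is claimed about random initial conditions, which define the threshold $\nu_M$ of [1].
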